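\documentclass[12pt,leqno]{amsproc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\claim}[1]{\par\medskip\noindent\underline{Claim #1:}}

\begin{document}

\title[Strong Fourier Sampling in Symmetric Groups]{Strong Fourier Sampling in Symmetric Groups: the Threshold for the Minimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kempe, Pyber and Shalev proved that weak quantum Fourier sampling detects a hidden subgroup of $S_n$ only if its minimal degree is bounded. They left open whether a well chosen basis can do better. We show that it can: strong Fourier sampling detects a random conjugate of a certain subgroup of minimal degree at least $\sqrt n/(200\log n)$. The exponent $1/2$ is best possible. If a subgroup, of any order, has minimal degree at least $n^{1/2+\varepsilon}$, then no measurement of a single coset state detects a random conjugate of it. The same holds for semiprimitive groups other than $A_n$ and $S_n$.
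\end{abstract}

\maketitle
\begin{center}{\sc\tiny MSC 2020 Classification: 20B35, 20C30, 68Q12}\end{center}

\section{Introduction}

The hidden subgroup problem for $S_n$ has received much attention because of its connection with graph isomorphism and code equivalence. The standard approach to it is quantum Fourier sampling. Its \emph{weak} form observes an irreducible representation, and its \emph{strong} form also observes a vector from a chosen basis of that representation. Kempe and Shalev \cite{KS} conjectured, and Kempe, Pyber and Shalev \cite{KPS} proved, that the weak form distinguishes a subgroup from the identity only if the subgroup has bounded minimal degree. A random basis adds almost nothing, except possibly for very large subgroups \cite{GSVV}.

Both \cite[Section 1]{KS} and \cite[Section 2]{KPS} raise the question of whether a carefully chosen basis can succeed where a random one fails, and the former regards this as unlikely. This does happen in some affine groups \cite{MRRS}, but the results for $S_n$ have been negative. Moore, Russell and Schulman \cite{MRS} proved that no basis detects a random fixed-point-free involution. Dinh, Moore and Russell \cite[Theorem 7]{DMR} extended this to subgroups $H$ whose minimal degree exceeds $C\log|H|+\omega(\log n)$, for a constant $C$. We answer the question for $S_n$, and determine up to a factor $n^{o(1)}$ the largest minimal degree of a subgroup that can be detected.

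We use the following conventions.
\begin{enumerate}
\item The degree $n$ is always sufficiently large, logarithms are natural, and $C$ denotes an absolute constant which may change from line to line.
\item A permutation $x$ moves $s(x)$ points and has $c(x)$ nontrivial cycles. Its \emph{length} is $|x|:=s(x)-c(x)\geq s(x)/2$. The \emph{minimal degree} $m(H)$ is the least value of $s(h)$ for $1\neq h\in H$. The pointwise stabiliser of a set $R$ is $H_{(R)}$.
\item The irreducible representation $V_\lambda$ has degree $d_\lambda$ and character $\chi_\lambda$. For a group $K$ we put $\Pi_K:=|K|^{-1}\sum_{x\in K}x$.
\end{enumerate}

\subsection{Fourier Sampling}

The \emph{coset state} of $H\leq S_n$ is the operator $\rho_H:=\frac1{n!}\sum_{h\in H}h$ on the regular representation. A \emph{measurement} $\mathcal M$ is a finite family of positive semidefinite operators $M_i$ on this space with sum $1$. It gives the outcome $i$ with probability $P_H(i):=\Tr(M_i\rho_H)$. \emph{Strong Fourier sampling} is the measurement determined by an orthonormal basis of each $V_\lambda$, which gives the basis vector $b\in V_\lambda$ with probability
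\[
P_H(b)=\frac{d_\lambda}{n!}\,|H|\,\|\Pi_Hb\|^2 .
\]
A basis may be tailored to one known subgroup. So, as in \cite{DMR,MRS}, the measurement is fixed first and a random conjugate is then hidden.

\begin{definition}
The \emph{advantage} of $\mathcal M$ on $H$ is
\[
\Delta_{\mathcal M}(H):=\E_{g\in S_n}\,d_{\mathrm{TV}}(P_{H^g},P_1),
\]
where $d_{\mathrm{TV}}$ is total variation distance.
\end{definition}

\subsection{The Threshold}

Our main results are the following two theorems.

\begin{theorem}\label{lower}
For all large $n$ there is a $2$-group $H\leq S_n$, transitive if $n$ is a power of $2$, such that $m(H)\geq\sqrt n/(200\log n)$ and the following hold.
\begin{enumerate}
\item There is an explicit measurement for which, for every $g\in S_n$,
\[
d_{\mathrm{TV}}(P_{H^g},P_1)\geq1-2e^{-\sqrt n/1000}.
\]
\item From $\lceil400\sqrt n\log n\rceil$ independent outcomes of this measurement one can decide, with error probability $o(1)$, whether the hidden subgroup is trivial or is an unknown conjugate of $H$.
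\item There are orthonormal bases in which strong Fourier sampling has advantage at least $1/200$ on $H$.
\end{enumerate}
\end{theorem}

These groups have order at most $2^n$, so by \cite{KPS,GSVV} neither weak sampling nor sampling in random bases detects them with polynomially many samples. As in the papers cited above, we count samples and not running time. The test in part (2) searches through all conjugates of $H$.

\begin{theorem}\label{upper}
Let $\varepsilon>0$, and let $n$ be large in terms of $\varepsilon$. If $H\leq S_n$ and $m(H)\geq n^{1/2+\varepsilon}$, then $\Delta_{\mathcal M}(H)\leq2^{-\sqrt n}$ for every measurement $\mathcal M$.
\end{theorem}

Theorem \ref{upper} places no condition on $|H|$. The criterion of \cite{DMR} requires linear minimal degree when $H$ has exponential order.

A transitive group is \emph{semiprimitive} if all its intransitive normal subgroups are semiregular. Every primitive group is semiprimitive. Such groups may have minimal degree of order $\sqrt n$, so Theorem \ref{upper} does not cover them. They are treated for weak sampling in \cite{KS,MPR}, and we extend this to all measurements.

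\begin{theorem}\label{semi}
If $n$ is large and $H\leq S_n$ is semiprimitive with $A_n\nleq H$, then $\Delta_{\mathcal M}(H)\leq2^{-\sqrt n}$ for every measurement $\mathcal M$.
\end{theorem}

\subsection{Counting}

We prove Theorem \ref{upper} by a second moment argument, in which a bound for matrix coefficients is summed over pairs of elements of $H$. The group theory needed for this is contained in the next result.

\begin{theorem}\label{count}
Let $n$ be large, and let $H\leq S_n$ have $m(H)\geq\sqrt n$. For $k\geq c\geq1$, there are at most $(n/k)^c(\log n)^{81k}$ pairs $(h,h')\in H^2$ such that $\langle h,h'\rangle$ moves exactly $k$ points and has $c$ orbits on them.
\end{theorem}

\section{Preliminaries}

We first record the results that we quote. We then introduce the seminorm in which our estimates are expressed, and prove some first bounds for it.

\subsection{Characters and Permutation Groups}

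\begin{theorem}\label{chars}
Let $\lambda$ be a partition of $N$ with at most $M$ rows and at most $M$ columns, and let $x\in S_N$.
\begin{enumerate}
\item {\rm(F\'eray and \'Sniady \cite[Theorem 1]{FS})} We have
\[
|\chi_\lambda(x)|/d_\lambda\leq\big(C\max(M,|x|)/N\big)^{|x|}.
\]
\item {\rm(Teyssier \cite[Theorem 1.2]{Tey}, conjectured by Moore and Russell)} If $M\leq9\sqrt N$, then $|\chi_\lambda(x)|/d_\lambda\leq(C/\sqrt N)^{|x|}$.
\item {\rm(Larsen and Shalev \cite[Theorem 1.3]{LS})} If $x$ has no fixed points, then $|\chi_\lambda(x)|\leq d_\lambda^{1/2+o(1)}$, uniformly as $N\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{groups}
Let $G\leq S_d$.
\begin{enumerate}
\item {\rm(\cite[Theorem A]{KPS})} If $m(G)\geq\log_2d$, then $|G|\leq2^{10d}$.
\item {\rm(Morgan, Praeger and Rosa \cite[Theorem 1.5]{MPR}, building on Babai \cite{Bab81})} Suppose that $G$ is semiprimitive, $A_d\nleq G$, and $d$ is large. Then $m(G)\geq(\sqrt d-1)/2$, the group $G$ has a base of size at most $4\sqrt d\log_2d$, and $\log_2|G|\leq4\sqrt d(\log_2d)^2$.
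\item {\rm(\cite[Theorem 5.2A]{DM})} Suppose that $d$ is large, $1\leq r\leq d/4$, and $G\leq A_d$ has index less than $\binom dr$. Then $G$ preserves a set of fewer than $r$ points and contains the alternating group on its complement.
\item {\rm(Babai's theorem on unaffected stabilisers \cite{Bab16})} Let $\phi\colon G\to A_u$ be an epimorphism with $u>\max(8,2+\log_2d)$. If $Y$ is the set of points $y$ with $\phi(G_y)=A_u$, then $\phi(G_{(Y)})=A_u$.
\end{enumerate}
\end{theorem}

Parts (1) and (4) of Theorem \ref{groups} use the Classification of Finite Simple Groups.

We also use the hook length formula, the branching rule and Young's rule. Recall that the eigenvalues of the Jucys--Murphy element $\sum_{j<N}(j\,N)$ on $V_\lambda$ are contents of boxes of $\lambda$. Finally, by the Robinson--Schensted correspondence, the Plancherel measure $d_\lambda^2/N!$ gives the partitions of $N$ with at least $j$ rows total mass at most
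\begin{equation}\label{planch}
\binom Nj\frac1{j!}\leq\Big(\frac{e^2N}{j^2}\Big)^j .
\end{equation}
The same bound holds for columns.

\subsection{Balanced Representations}

Put $L:=\lceil4\sqrt n\rceil$. For a set $X$ of size at most $n$, we call a unitary representation of $\Sym(X)$ \emph{balanced} if each of its constituents has at most $L$ rows and at most $L$ columns. Its restriction to $\Sym(X')$ is then balanced for every $X'\subseteq X$.

\begin{lemma}\label{reduce}
For every $H\leq S_n$ and every measurement $\mathcal M$,
\[
\Delta_{\mathcal M}(H)\leq2^{1-L}+\sup_b\ \E_g\Big|\sum_{1\neq h\in H}\ip b{h^gb}\Big|,
\]
where $b$ runs over the unit vectors of balanced representations of $S_n$.
\end{lemma}

\begin{proof}
Coset states commute with the isotypic projections $E_\lambda$, and refining a measurement does not decrease total variation distance. So we may replace each $M_i$ by the operators $E_\lambda M_iE_\lambda$, and split these into multiples of rank one projections. An outcome is then a unit vector $b$ in an isotypic component, and $P_{H^g}(b)=P_1(b)\sum_{h\in H}\ip b{h^gb}$. The total variation distance is $\sum_b\max(0,P_1(b)-P_{H^g}(b))$. By \eqref{planch}, the unbalanced components contribute at most $2^{1-L}$ to this sum, and the lemma follows.
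\end{proof}

\begin{definition}
Let $\alpha\in\mathbb C[\Sym(Y)]$ and $|Y|\leq N\leq n$. A \emph{placement} is a uniformly random injection $\iota$ of $Y$ into a set $X$ of size $\lceil N\rceil$. It carries $\alpha$ to an element $\alpha^\iota$ of $\mathbb C[\Sym(X)]$. We define
\[
\|\alpha\|_N:=\sup_b\big(\E_\iota|\ip b{\alpha^\iota b}|^2\big)^{1/2},
\]
where $b$ runs over the unit vectors of balanced representations of $\Sym(X)$.
\end{definition}

This is a seminorm, and it does not change if unused points are added to $Y$.

\begin{lemma}\label{norm}
The following hold.
\begin{enumerate}
\item $\|\alpha\|_N$ is nonincreasing in $N$.
\item For $b,b'$ in a balanced representation, $(\E_\iota|\ip b{\alpha^\iota b'}|^2)^{1/2}\leq2\|\alpha\|_N\|b\|\|b'\|$.
\item If $\Psi\in\mathbb C[\Sym(B)]$ is positive semidefinite, $B\cap Y=\emptyset$ and $|B|+|Y|\leq N$, then $\|\Psi\alpha\|_N\leq\|\Psi\|_N\|\alpha\|_{N-|B|}$.
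\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose a random subset of $X$ of the smaller size and then place $Y$ in it. Part (2) follows from the polarisation identity. For (3), condition on the placement of $B$ and put $b':=(\Psi^\iota)^{1/2}b$. Then $\ip b{\Psi^\iota\alpha^\iota b}=\ip{b'}{\alpha^\iota b'}$. The conditional second moment of this is at most $\|b'\|^4\|\alpha\|_{N-|B|}^2$, and $\|b'\|^2=\ip b{\Psi^\iota b}$.
\end{proof}

\subsection{First Estimates}

The decomposition of $b\otimes\bar b$ in the next proof is the method of \cite{MRS,DMR}.

\begin{lemma}\label{crude}
Let $n/20\leq N\leq n$, and let $x$ be a permutation with $s(x)\leq N$.
\begin{enumerate}
\item If $x$ is a transposition, then $\|x\|_N^2\leq C/\sqrt n$.
\item If $M\geq n^{3/4}\log n$ and $|x|\leq M/\log n$, then $\|x\|_N^2\leq(CM/n)^{|x|}$.
\item If $s(x)\geq n^{0.98}$, then $\|x\|_N\leq n^{-s(x)/40}$.
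\end{enumerate}
\end{lemma}

\begin{proof}
We may take $N$ and $M$ to be integers. Let $b$ be a unit vector in a balanced representation $V$ of $\Sym(X)$.

(1) If $i\notin A\subseteq X$, then $\sum_{j\in A}(i\,j)$ is a Jucys--Murphy element of $\Sym(A\cup\{i\})$, and so has norm at most $L$. The numbers $\ip b{(i\,j)b}$ lie in $[-1,1]$. Separating them by sign gives $\sum_{j\neq i}|\ip b{(i\,j)b}|\leq2L$. Hence $\|x\|_N^2\leq2L/(N-1)$.

For the other parts, let $T\subseteq X$ have size $k$. By the hook length formula, each constituent $\mu$ of the restriction of $V$ to $\Sym(T)$ has $d_\mu\geq D_k:=k!/(2L)^k$. On $\Sym(T)$ we may write $\ip b{yb}=\sum_\mu\Tr(\beta_\mu\,\mu(y))$, where the $\beta_\mu$ are positive semidefinite with total trace $1$. By Schur orthogonality,
\begin{equation}\label{schur}
\frac1{k!}\sum_{y\in\Sym(T)}|\ip b{yb}|^2=\sum_\mu\frac{\Tr(\beta_\mu^2)}{d_\mu}\leq\frac1{D_k}.
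\end{equation}
Let $w_\sigma$ be the squared norm of the $\sigma$-isotypic part of $b\otimes\bar b\in V\otimes\overline V$. Then $\sum_\sigma w_\sigma=1$, and
\begin{equation}\label{tensor}
\E_\iota|\ip b{x^\iota b}|^2=\sum_\sigma w_\sigma\chi_\sigma(x)/d_\sigma .
\end{equation}

(2) We may assume that $M\leq N$ and $x\neq1$. The central element $\sum_{|T|=M}\Pi_{\Sym(T)}$ is a sum of projections. If $\sigma$ has at least $M$ columns then these are nonzero on $V_\sigma$, so their sum acts as a scalar which is at least $1$. By \eqref{schur}, such $\sigma$ have total weight at most $\binom NM/D_M$. Twisting the projections by the sign character gives the same bound for rows. Together these weights are at most
\[
2(2e^2nL/M^2)^M\leq e^{-M}\leq n^{-|x|}.
\]
Now apply Theorem \ref{chars}(1) to the remaining terms of \eqref{tensor}.

(3) By Lemma \ref{norm}(1) we may take $|X|=k:=s(x)$. By \eqref{schur},
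\[
w_\sigma=\frac{d_\sigma}{k!}\sum_y\chi_\sigma(y)|\ip b{yb}|^2\leq d_\sigma^2/D_k .
\]
So the terms of \eqref{tensor} with $d_\sigma<D_k^{1/3}$ contribute at most $2^kD_k^{-1/3}$. By Theorem \ref{chars}(3) we have $|\chi_\sigma(x)|\leq d_\sigma^{3/5}$, so the others contribute at most $D_k^{-2/15}$. As $D_k\geq n^{0.47k}$, the total is at most $n^{-k/20}$.
\end{proof}

\begin{lemma}\label{half}
Let $A\subseteq X$, and let $i_1,\dots,i_r\in X\setminus A$ be distinct, where $r<|A|$. In a balanced representation, the average of $\prod_{p\leq r}(i_p\ \phi(p))$ over all injections $\phi\colon\{1,\dots,r\}\to A$ has norm at most $\big((L+r)/(|A|-r)\big)^r$.
\end{lemma}

\begin{proof}
Let $\Sigma_r$ be the corresponding sum, with $\Sigma_0=1$. Since $(i_r\,j)(i_p\,j)=(i_p\,j)(i_p\,i_r)$, we have
\[
\Big(\sum_{j\in A}(i_r\,j)\Big)\Sigma_{r-1}=\Sigma_r+\Sigma_{r-1}\sum_{p<r}(i_p\,i_r).
\]
Hence $\|\Sigma_r\|\leq(L+r-1)\|\Sigma_{r-1}\|$. There are at least $(|A|-r)^r$ injections.
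\end{proof}

\section{Matrix Coefficients}

Theorem \ref{count} allows a factor $n/k$ for each orbit. We therefore need to save a factor $k/n$ for each orbit, and a little more. For cycles of length at least $3$ this follows from Lemma \ref{crude}(2), so the work in this section concerns transpositions.

\subsection{A Positive Element}

Lemma \ref{norm}(3) controls products of positive elements. We construct a positive element whose coefficients on transpositions are large. The construction uses Young subgroups, as does the measurement in Theorem \ref{lower}. Put
\[
Q:=(1\,2)-(1\,4)-(3\,2)+(3\,4).
\]
From now on, subscripts on elements of $\mathbb C[S_t]$ denote copies on pairwise disjoint sets of size $t$, called \emph{blocks}. In a product of such copies with a permutation $y$, the support of $y$ is disjoint from the blocks.

\begin{lemma}\label{positive}
Let $a$ be a large integer and $t:=a^3$. There is a positive semidefinite element $\Psi=\sum_xf(x)x$ of $\mathbb R[S_t]$ with the following properties.
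\begin{enumerate}
\item The average of the $S_t$-conjugates of $\Psi$ is $1$, and $|f(x)|\leq f(1)=1$ for all $x$.
\item Let $T:=\sum_\tau f(\tau)\tau$, summed over the transpositions. If $it+s(y)\leq N$, then
\[
\|Q_1\cdots Q_i\,y\|_N\leq(8/\sqrt{at})^i\,\|T_1\cdots T_i\,y\|_N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\leq S_t$ be a Young subgroup with $a^2$ orbits of size $a$. The average $Z$ of the conjugates of $\Pi_K$ is central and positive semidefinite. Let $E$ be the projection onto its image, and let $Z^+$ be the inverse of $Z$ on this image, extended by zero. Define
\[
\Psi:=\Pi_KZ^++(1-E).
\]
This element is positive semidefinite, and its conjugates average to $1$. Let $\tr$ be the normalised trace of the regular representation. Then $f(x)=\tr(\Psi x^{-1})$, and so $|f(x)|\leq\tr\Psi=1$. This proves (1).

A partition of $t$ with at most $a^2$ rows dominates $(a,\dots,a)$, so its representation has a nonzero $K$-fixed vector. By \eqref{planch}, $\pi:=\tr E\geq9/10$.

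For a transposition $\tau$ put $f_0(\tau):=\tr(\Pi_KZ^+\tau)$. This differs from $f(\tau)$ by a constant. If $\tau\in K$ then $f_0(\tau)=\tr(\Pi_KZ^+)=\pi$. The normaliser of $K$ is transitive on the other transpositions, so $f_0$ takes a single value $\varphi$ on them. The mean of $f_0$ is $\tr(E\tau)=-\tr((1-E)\tau)\leq1/10$. The proportion of transpositions in $K$ is $p:=(a-1)/(t-1)\leq1/4$, and hence $\varphi\leq1/5$. Thus, on transpositions,
\[
f=\gamma(\mathbf 1_K-p)+\text{constant},\qquad\text{where }\gamma=\pi-\varphi\geq1/2 .
\]

Give the span of the transpositions its standard inner product. Under conjugation it is the sum of three inequivalent irreducible modules. One of them, $W$, consists of the functions $v$ with $\sum_{j\neq i}v((i\,j))=0$ for all $i$. Both $Q$ and $\mathbf 1_K-p$ lie in $W$. Their squared norms are $4$ and $t(a-1)(1-p)/2\geq at/4$. So the projection of $T$ to $W$ has squared norm at least $at/16$. By Schur's lemma we have the inequality
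\[
\E_{w\in S_t}\,Q^w(Q^w)^{\mathsf T}\ \leq\ \frac{64}{at}\ \E_{w\in S_t}\,T^w(T^w)^{\mathsf T}
\]
between positive semidefinite matrices indexed by transpositions.

Take the $i$th tensor power of this inequality, and evaluate both quadratic forms at the tensor $(\tau_1,\dots,\tau_i)\mapsto\ip b{(\tau_1\cdots\tau_iy)^\iota b}$. A uniform placement remains uniform when each block is reordered, so averaging over $\iota$ gives (2).
\end{proof}

\subsection{One Permutation}

For the rest of this section we fix the following notation:
\begin{enumerate}
\item $0<\varepsilon\leq1/100$, and $n$ is large in terms of $\varepsilon$;
\item $k$ is an integer with $n^{1/2+\varepsilon}\leq k\leq n^{0.99}$;
\item $a:=\lfloor n^{\varepsilon/60}\rfloor$, $t:=a^3$, and $\theta:=\sqrt{k/n}$.
\end{enumerate}

\begin{theorem}\label{one}
If $s(x)\leq k$, then $\|x\|_{n/4}^2\leq C^k(k/n)^{c(x)}a^{-|x|}$.
\end{theorem}

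\begin{proof}
Put $\kappa:=t^{-8}\theta$. We have $\max(n^{-1/4},\theta^2)\leq n^{-\varepsilon/2}\theta\leq t^{-10}\theta$. So Lemma \ref{crude}(2), with $M=\max(n^{3/4},kt)\log n$, gives
\begin{equation}\label{kappa}
\|y\|_{n/20}^2\leq\kappa^{|y|}\qquad\text{whenever }|y|\leq kt .
\end{equation}
Let $\Psi$ and $T$ be as in Lemma \ref{positive}. Note that $S_t$ has at most $t^{2l}$ elements of length $l$.

\claim1 If $i\leq k$ and $|y|\leq kt$, then
\[
\|(\Psi_1-1)\cdots(\Psi_i-1)\,y\|_{n/10}\leq e^{k/2}(5\sqrt t\,\theta)^i\kappa^{|y|/2}.
\]

By parts (1) and (2) of Lemma \ref{crude}, the latter with $M=n^{3/4}\log n$,
\[
\|\Psi-1\|_{n/20}\leq Ct^2n^{-1/4}+\sum_{l\geq2}t^{2l}(Cn^{-1/4}\log n)^{l/2}\leq t^5n^{-1/4}.
\]
As $\ip b{\Psi^\iota b}$ has mean $1$, it follows that $\|\Psi\|^2_{n/20}\leq1+t^{10}n^{-1/2}$. Let $r:=\lfloor n/(20t)\rfloor$, so that $r\geq k$. Applying Lemma \ref{norm}(3) once for each of $r$ blocks, and then \eqref{kappa}, we obtain
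\[
\|\Psi_1\cdots\Psi_r\,y\|_{n/10}^2\leq\exp(t^9\sqrt n)\,\kappa^{|y|}\leq e^k\kappa^{|y|}.
\]

Now fix $b$, and write $\Psi_1\cdots\Psi_ry=\sum_S\alpha_S$, where $\alpha_S:=y\prod_{j\in S}(\Psi_j-1)$ for $S\subseteq\{1,\dots,r\}$. The random variables $\ip b{\alpha_S^\iota b}$ are pairwise orthogonal. Indeed, if $j\in S\setminus S'$, then averaging over the orderings of block $j$ annihilates $\alpha_S$ and leaves $\alpha_{S'}$ unchanged. Their second moments depend only on $|S|$. So the second moment for $|S|=i$ is at most $e^k\kappa^{|y|}/\binom ri$. Since $\binom ri\geq(r/k)^i$ and $k/r\leq25t\theta^2$, the claim follows.

\claim2 If $i+|y|\leq k$, then
\[
\|Q_1\cdots Q_i\,y\|_{n/10}\leq e^{k/2}(48\theta/\sqrt a)^i\kappa^{|y|/2}.
\]

Substitute $T=(\Psi-1)-\sum_{|z|\geq2}f(z)z$ in each block and expand. In each term, absorb the chosen permutations $z$ into $y$. The resulting permutation has length at most $|y|+it\leq kt$, so Claim 1 applies. By the triangle inequality,
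\[
\|T_1\cdots T_i\,y\|_{n/10}\leq e^{k/2}\kappa^{|y|/2}\Big(5\sqrt t\,\theta+\sum_{l\geq2}t^{2l}\kappa^{l/2}\Big)^i .
\]
The sum over $l$ is at most $2t^4\kappa\leq\sqrt t\,\theta$. Lemma \ref{positive}(2) now gives the claim.

\claim3 If $x=\tau_1\cdots\tau_jy$, where the $\tau_p$ are transpositions and all the factors have disjoint supports, then
\[
\|x\|_{n/4}\leq2e^{k/2}(51\theta/\sqrt a)^j\kappa^{|y|/2}.
\]

For each $\tau_p=(u\,v)$ introduce two new points $u',v'$, and write
\[
(u\,v)=Q_p+(u\,v')+(u'\,v)-(u'\,v'),
\]
where $Q_p$ is a copy of $Q$. This expands $x$ into $4^j$ terms. Since $\ip b{x^\iota b}$ does not depend on the positions of the new points, we may average every term over these positions.

Consider a term with $i$ factors $Q_p$. Each of its other $j-i$ transpositions $(u\,v')$, $(u'\,v)$ or $(u'\,v')$ contains a new point. Choose one such point in each, and call it \emph{free}. We generate a uniform placement in $X$ by choosing a random set $A$ of size $\lfloor|X|/2\rfloor$, placing the free points in $A$, and placing all other points outside $A$. By Jensen's inequality, it suffices to bound the second moment of the term after averaging only over the placement of the free points in $A$.

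This average is $\pm\ip b{(Q_1\cdots Q_iy)^\iota b'}$, after renumbering. Here $b'$ depends only on $A$ and on the positions of the partners of the free points. By Lemma \ref{half},
\[
\|b'\|\leq\Big(\frac{L+k}{|A|-k}\Big)^{j-i}\leq(20\theta^2)^{j-i}\leq(\theta/\sqrt a)^{j-i}.
\]
Given $A$ and the partners, the points of $Q_1\cdots Q_iy$ are placed uniformly in a set of size at least $n/10$. By Lemma \ref{norm} and Claim 2, the averaged term has $L^2$-norm at most $2e^{k/2}48^i(\theta/\sqrt a)^j\kappa^{|y|/2}$. As $\sum_i\binom ji48^i3^{j-i}=51^j$, the claim follows.

\medskip
Finally, apply Claim 3 with $y$ the product of the cycles of $x$ of length at least $3$. Then $|y|\geq2c(y)$ and $\kappa\leq\theta/a$, so $\kappa^{|y|}\leq\theta^{2c(y)}a^{-|y|}$. Since $c(x)=j+c(y)$ and $|x|=j+|y|$, squaring gives the theorem.
\end{proof}

\subsection{Two Permutations}

\begin{theorem}\label{two}
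Let $h,h'\in S_n$, and suppose that $\langle h,h'\rangle$ moves exactly $k$ points and has $c$ orbits on them. For every unit vector $b$ in a balanced representation of $S_n$,
\[
\Big|\E_g\,\ip b{h^gb}\,\overline{\ip b{h'^{\,g}b}}\Big|\leq C^k(k/n)^ca^{-k/4}.
\]
\end{theorem}

\begin{proof}
Divide the $c$ orbits into three types, according to whether only $h$, only $h'$, or both act nontrivially. Write $h=vu$ and $h'=v'u'$, where $u$ is supported on the orbits of the first type, $u'$ on those of the second, and $v,v'$ on those of the third. Then
\[
c(u)+c(u')+\tfrac12\big(c(v)+c(v')\big)\geq c,\qquad
|u|+|u'|+\tfrac12\big(|v|+|v'|\big)\geq k/4 .
\]

Partition the $n$ points at random into sets $A,A',X$ of fixed sizes, each at least $n/4$. Place the points of the three types independently in $A$, $A'$ and $X$ respectively. This is a uniform placement of the $k$ points.

Given the partition, let $Z$ be the average of $u^\iota$, and $Z'$ that of $u'^{\,\iota}$. The conditional expectation that we must bound is
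\[
\E_\iota\,\ip b{v^\iota Zb}\,\overline{\ip b{v'^{\,\iota}Z'b}} .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{norm}, its modulus is at most $4\|v\|_{n/4}\|v'\|_{n/4}\|Z\|\|Z'\|$. Now $Z$ is a class average in $\Sym(A)$, and $L\leq9\sqrt{|A|}$. So Theorem \ref{chars}(2) gives
\[
\|Z\|\leq(C/\sqrt n)^{|u|}\leq(k/n)^{c(u)}a^{-|u|},
\]
and likewise for $Z'$. Applying Theorem \ref{one} to $v$ and $v'$ completes the proof.
\end{proof}

\section{Groups of Large Minimal Degree}

We prove Theorem \ref{count} by showing that fixing a sparse random set leaves only short orbits. We pass to primitive actions on block systems, and use the minimal degree to deal with those that are alternating or symmetric. Put $\ell:=\lceil\log_2n\rceil$.

\begin{lemma}\label{halve}
Let $G\leq S_n$ have $m(G)\geq\sqrt n$, and let $O$ be an orbit of $G$ with $|O|>\ell^{40}$. Let $R$ contain each of the $n$ points independently with probability $\ell^{-2}$. Then, with probability at least $1-n^{-2}$, every orbit of $G_{(R)}$ in $O$ has size at most $|O|/2$.
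\end{lemma}

\begin{proof}
Choose a system $\Gamma$ of $d\geq2$ blocks in $O$, possibly singletons, on which $G$ acts primitively. Let $\phi\colon G\to\Sym(\Gamma)$ be this action. It suffices to show that $G_{(R)}$ has no orbit on $\Gamma$ longer than $d/2$. Call a block \emph{hit} if it meets $R$. Such blocks are fixed by $G_{(R)}$.

If the blocks have size at least $\ell^{20}$, then all are hit, except with probability at most $n\exp(-\ell^{18})$. We may therefore assume that $d>\ell^{20}$.

Suppose first that $\phi(G)$ does not contain $\Alt(\Gamma)$. Examine blocks one at a time, for at most $\lfloor d/2\rfloor$ steps. At each step, consider the subgroup of $\phi(G)$ fixing all the hit blocks found so far. If it has no orbit longer than $d/2$, then we are done. Otherwise, examine a new block from such an orbit. This block is hit with conditional probability at least $\ell^{-2}\geq d^{-1/10}$, and a hit at least halves the order of the subgroup. By Theorem \ref{groups}(2) there are at most $4\sqrt d(\log_2d)^2$ hits. By Chernoff's bound, all $\lfloor d/2\rfloor$ steps are carried out with probability at most $\exp(-d^{9/10}/20)\leq n^{-2}$.

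Now suppose that $\phi(G)\geq\Alt(\Gamma)$. For each of the $n$ points $x$, the group $\phi(G_x)\cap\Alt(\Gamma)$ has index at most $n<\binom d\ell$ in $\Alt(\Gamma)$. By Theorem \ref{groups}(3), it preserves a set $\Gamma_x$ of fewer than $\ell$ blocks and contains $\Alt(\Gamma\setminus\Gamma_x)$. Thus $\Gamma\setminus\Gamma_x$ is its unique orbit longer than $d/2$. It follows that the map $x\mapsto\Gamma_x$ is $G$-equivariant. In particular $G_x$ preserves $\Gamma_x$, and every block lies in $\Gamma_x$ for the same number $\nu$ of points $x$.

Take $U\subseteq\Gamma$ of size $\ell+9$, and put $G^*:=\phi^{-1}(\Alt(U))$. If $\Gamma_x\cap U=\emptyset$, then $\phi(G^*_x)=\Alt(U)$. By Theorem \ref{groups}(4), some nontrivial element of $G^*$ fixes all such points $x$. Hence $(\ell+9)\nu\geq m(G)\geq\sqrt n$.

So, except with probability at most $n\exp(-\nu\ell^{-2})\leq n^{-2}$, every block lies in $\Gamma_x$ for some $x\in R$. In this case every orbit of $G_{(R)}$ on $\Gamma$ has size less than $\ell\leq d/2$.
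\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $R$ be the union of $\ell$ independent random sets, each distributed as in Lemma \ref{halve}. Apply the lemma to every long orbit of each successive pointwise stabiliser. With probability at least $1-\ell/n\geq3/4$, all orbits of $H_{(R)}$ have size at most $\ell^{40}$.

Consider a pair $(h,h')$ of the kind being counted. By Markov's inequality, with probability at least $1/2$ the set $R$ contains at most $2k/\ell$ of its $k$ moved points. We may therefore fix $R$ so that the orbits of $H_{(R)}$ have size at most $\ell^{40}$, and at least a quarter of the pairs move at most $2k/\ell$ points of $R$. We count these pairs.

There are at most $(n^3+1)^{2k/\ell}\leq2^{7k}$ choices for the restrictions of $h$ and $h'$ to $R$. These determine cosets of $H_{(R)}$ containing $h$ and $h'$. So each point now has at most $\ell^{40}$ possible images under each of $h$ and $h'$.

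Next, specify one point in each of the $c$ orbits. This can be done in at most $\binom nc\leq(n/k)^ce^k$ ways. Starting from these points, specify the two images of each point as it is reached. This takes $k$ steps, with at most $\ell^{80}$ choices at each step, and it determines the pair. The total number of pairs is therefore at most
\[
4\cdot2^{7k}e^k\ell^{80k}(n/k)^c\leq(n/k)^c(\log n)^{81k}.\qedhere
\]
\end{proof}

\section{Examples}

We now construct the groups and the measurement of Theorem \ref{lower}. The use of binary codes to produce groups of large minimal degree is as in \cite{KPS}.

\begin{example}\label{code}
Let $q$ be the power of $2$ with $n/4<q\leq n/2$, and put $d:=\lfloor\sqrt n/(400\log n)\rfloor$. Let $W$ be the space of functions $\F_q\to\F_2$. Let $U\leq W$ consist of the functions $x\mapsto\Tr_{\F_q/\F_2}f(x)$, where $f\in\F_q[x]$ has degree at most $d$. Its dual is the extended BCH code
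\[
U^\perp=\Big\{w\in W:\ \sum_xw(x)x^i=0\text{ for }0\leq i\leq d\Big\}.
\]
By the Vandermonde determinant, nonzero words of $U^\perp$ have weight at least $d+2$.

The trace is invariant under squaring, so every nonconstant word of $U$ comes from a polynomial $f$ of odd degree at most $d$. For each such $f$, the Carlitz--Uchiyama bound \cite[Chapter 9]{MS} gives $|\sum_x(-1)^{\Tr f(x)}|\leq d\sqrt q\leq q/2$. Hence all nonzero words of $U$ have weight at least $q/4>n/16$. The same bound shows that distinct polynomials with only odd powers give distinct words. So
\[
e^{\sqrt n/1000}\leq q^{d/2}\leq|U|\leq q^{d+1}\leq ne^{\sqrt n/400}.
\]

Identify $2q$ of the $n$ points with $\F_q\times\F_2$, and call the sets $\{x\}\times\F_2$ \emph{pairs}. Let $W$ act by $(x,\delta)\mapsto(x,\delta+w(x))$, and let $\F_q$ act by translation on the first coordinate. Translations preserve $U$, so we may define
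\[
H:=U^\perp\rtimes\F_q\leq S_n .
\]
This is a $2$-group which is transitive on the $2q$ points. Its elements outside $W$ move all of these points, so $m(H)\geq2(d+2)\geq\sqrt n/(200\log n)$.
\end{example}

\begin{example}\label{young}
A \emph{tabloid} $\mathbf p$ of shape $\lambda$ is a division of the $n$ points into rows of sizes $\lambda_1,\lambda_2,\dots$. Let $K_{\mathbf p}$ be the group preserving each row, and let $N_\lambda$ be the number of tabloids of shape $\lambda$. By Young's rule, the $K_{\mathbf p}$-fixed subspace of $V_\lambda$ is spanned by a unit vector $v_{\mathbf p}$. By Schur's lemma, the projections onto these vectors average to $1/d_\lambda$. So the operators
\[
M_{\mathbf p}:=(d_\lambda/N_\lambda)\,E_\lambda\Pi_{K_{\mathbf p}},
\]
taken over the tabloids of all shapes, form a measurement. Under $P_1$, the shape has the Plancherel distribution and the tabloid is uniform of that shape.
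\end{example}

\begin{proof}[Proof of Theorem \ref{lower}]
We use the group and the measurement just constructed. Let $\mathcal E$ be the set of tabloids $\mathbf p$ with the following property: there is a nonzero $u\in U$ such that no pair in the support of $u$ lies within a row of $\mathbf p$.

\claim1 $P_H(\mathcal E)\geq1-1/|U|$.

For $u\in U$, let $F_u\in\mathbb C[W]$ be the idempotent of the character $w\mapsto(-1)^{u\cdot w}$. Since $U^\perp\leq H$, we have $\Pi_H=\Pi_H\sum_{u\in U}F_u$. Since $H$ normalises $W$, the idempotent $F_0=\Pi_W$ commutes with $\Pi_H$. Also $\Tr(\rho_HF_0)=|H\cap W|/|W|=1/|U|$.

Suppose that $\mathbf p\notin\mathcal E$ and $0\neq u\in U$. Then there is a transposition $\tau\in K_{\mathbf p}\cap W$ with $F_u\tau=-F_u$, and so $F_u\Pi_{K_{\mathbf p}}=0$. Therefore
\begin{equation}\label{kill}
\Pi_H(1-F_0)\Pi_{K_{\mathbf p}}=0\qquad\text{for all }\mathbf p\notin\mathcal E .
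\end{equation}
So only the part $\rho_HF_0$ of the coset state contributes to outcomes outside $\mathcal E$, which proves the claim.

\claim2 $P_1(\mathcal E)\leq e^{-\sqrt n/200}$.

Fix a nonzero $u\in U$ and a shape with at most $L$ rows. In a uniform tabloid of this shape, reveal in turn the rows of the points in $\lceil n/16\rceil$ pairs from the support of $u$. At each step there remain $n'\geq3n/4$ places, say $n_i$ of them in row $i$. The next pair lies within a row with conditional probability
\[
\frac{\sum_in_i(n_i-1)}{n'(n'-1)}\geq\frac1L-\frac1{n'}\geq\frac1{2L}.
\]
So all these pairs are split with probability at most $e^{-n/(32L)}\leq e^{-\sqrt n/129}$. By \eqref{planch} and the upper bound on $|U|$,
\[
P_1(\mathcal E)\leq2^{-L}+ne^{\sqrt n/400}e^{-\sqrt n/129}\leq e^{-\sqrt n/200}.
\]

\medskip
By symmetry, both claims hold for $H^g$ and the translate $\mathcal E^g$. This proves (1).

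For (2), take $j:=\lceil400\sqrt n\log n\rceil$ outcomes, and answer ``nontrivial'' if some $\mathcal E^g$ contains them all. If a conjugate of $H$ is hidden, the error probability is at most $j/|U|$. If the trivial group is hidden, it is at most $n!\,e^{-j\sqrt n/200}\leq n^{-n}$.

For (3), fix $\lambda$ and put $r_\lambda:=\lfloor d_\lambda/100\rfloor$. Choose $r_\lambda$ independent uniform tabloids $\mathbf p_i$ of shape $\lambda$, and put $v_i:=v_{\mathbf p_i}$. Then $\E|\ip{v_i}{v_j}|^2=1/d_\lambda$ for $i\neq j$. So we may fix a choice for which $\sum_{i\neq j}|\ip{v_i}{v_j}|^2\leq r_\lambda/100$.

Let $\sigma_i$ be the singular values of the matrix with columns $v_i$. Replacing them all by $1$ gives orthonormal vectors $b_i$ with
\[
\sum_i\|b_i-v_i\|^2=\sum_i(\sigma_i-1)^2\leq\sum_i(\sigma_i^2-1)^2=\sum_{i\neq j}|\ip{v_i}{v_j}|^2\leq10^{-4}d_\lambda .
\]
Extend the $b_i$ to an orthonormal basis of $V_\lambda$, and sample in these bases. Let $\mathcal F_g$ be the event that the outcome is some $b_i$ with $\mathbf p_i\notin\mathcal E^g$. By Claim 2, and since $\sum_\lambda d_\lambda=o(n!)$, we have $\E_gP_1(\mathcal F_g)\geq1/100-o(1)$.

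If $\mathbf p_i\notin\mathcal E^g$, then \eqref{kill} gives
\[
\|\Pi_{H^g}b_i\|^2\leq\|\Pi_{H^g}F_0^gb_i\|^2+\|\Pi_{H^g}(b_i-v_i)\|^2 .
\]
The first terms contribute at most $\Tr(\rho_HF_0)=1/|U|$ to $P_{H^g}(\mathcal F_g)$. For the second terms, note that $\E_g|H|\Pi_{H^g}$ acts on $V_\lambda$ as a scalar $\gamma_\lambda\geq0$, and that $\sum_\lambda\gamma_\lambda d_\lambda^2/n!=\Tr\rho_H=1$. So on average they contribute at most $10^{-4}$. The advantage is therefore at least $1/100-10^{-4}-o(1)\geq1/200$.
\end{proof}

\section{Bounds}

It remains to prove Theorems \ref{upper} and \ref{semi}. Let $b$ be a unit vector in a balanced representation of $S_n$. By Lemma \ref{reduce}, in each case it suffices to show that
\begin{equation}\label{goal}
\E_g\Big|\sum_{1\neq h\in H}\ip b{h^gb}\Big|\leq2^{-2\sqrt n}.
\end{equation}

\subsection{Arbitrary Groups}

\begin{proof}[Proof of Theorem \ref{upper}]
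We may assume that $\varepsilon\leq1/100$. Put $m:=m(H)$ and $a:=\lfloor n^{\varepsilon/60}\rfloor$. Write the sum in \eqref{goal} as $\Phi_1+\Phi_2$, where $\Phi_1$ contains the terms with $s(h)\geq n^{0.98}$.

Apply Theorem \ref{groups}(1) to the subgroup of $H$ supported on each set of size $k$. This shows that at most $\binom nk2^{10k}$ elements of $H$ move exactly $k$ points. By Lemma \ref{crude}(3),
\[
\E_g|\Phi_1|\leq\sum_{k\geq n^{0.98}}\big(2^{10}e\,n^{0.02}\,n^{-1/40}\big)^k\leq2^{-n^{0.98}}.
\]

Any two elements occurring in $\Phi_2$ together move $k$ points, where $m\leq k\leq2n^{0.98}\leq n^{0.99}$. Expand $|\Phi_2|^2$, and group the pairs by $k$ and by the number $c\leq k$ of orbits. The factors $(n/k)^c$ and $(k/n)^c$ in Theorems \ref{count} and \ref{two} cancel, and so
\[
\E_g|\Phi_2|^2\leq\sum_{k\geq m}k\big(C(\log n)^{81}a^{-1/4}\big)^k\leq4^{-m}.
\]
Since $m\geq n^{1/2+\varepsilon}$, these two estimates give \eqref{goal}.
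\end{proof}

\subsection{Semiprimitive Groups}

\begin{proof}[Proof of Theorem \ref{semi}]
By Theorem \ref{groups}(2), we have $m(H)\geq\sqrt n/3$, and $H$ has a base $B$ of size $\beta\leq4\sqrt n\log_2n$. Fix $k\geq\sqrt n/3$, and consider the elements $h\in H$ with $s(h)=k$.

As $H$ is transitive, a random $H$-translate of $B$ meets the support of such an element in $k\beta/n$ points on average. So some translate meets the supports of at least half of these elements in at most $2k\beta/n$ points each. An element is determined by its restriction to this translate. Hence the number of elements with $s(h)=k$ is at most $2(n^2+1)^{2k\beta/n}\leq2^k$.

Each of them satisfies $\|h\|_n\leq n^{-k/400}$. For $k\leq n^{0.98}$ this follows from Lemma \ref{crude}(2) with $M=n^{0.98}\log n$, since $|h|\geq k/2$. For larger $k$ it follows from Lemma \ref{crude}(3). The left side of \eqref{goal} is therefore at most
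\[
\sum_{k\geq\sqrt n/3}(2n^{-1/400})^k\leq2^{-2\sqrt n}.\qedhere
\]
\end{proof}

\end{document}
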